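\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}

\newcommand{\I}{\mathcal{I}}
\newcommand{\Lib}{\mathcal{L}}
\newcommand{\MSA}{\mathit{ManipSA}}
\newcommand{\rk}{\mathtt{rk}}
\newcommand{\rg}{\mathtt{rg}^{\max}}

\title{Exact Parameterized Complexity of\\ Manipulating Sequential Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In sequential allocation, agents pick indivisible items in a prescribed order, and an agent may gain by misreporting her preferences. Flammini and Gilbert proved that finding an optimal manipulation is W[1]-hard and in XP, both for the number $n$ of agents and for the number $\mu$ of turns of the manipulator. They also gave fixed-parameter algorithms for $n+\mu$ and for the maximum range $\rg$ of an item. We sharpen all four results. With utilities in unary, the decision problem is XNLP-complete for $n$, hence W[$t$]-hard for every $t$, whereas it is W[1]-complete for $\mu$. For arbitrary utilities, we lower the dependence on the range from $16^{\rg}$ to $2^{\rg}$, and the dependence on $n+\mu$ from $(\mu+1)^{2n}$ to $\binom{n+\mu-1}{\mu}<2^{n+\mu}$. Finally, with utilities in unary, the optimal base for $\rg$ equals the optimal base for 3-SAT parameterized by pathwidth. Thus the base 2 is optimal if and only if the Primal Pathwidth SETH holds.
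\end{abstract}

\section{Introduction}

A common way to divide indivisible items is to fix a sequence of agents and let each of them, on her turn, take one of the remaining items. Sports drafts and some course allocation systems work in this way. The protocol asks only for rankings, but it can be manipulated: an agent may take a contested item early and collect a better, uncontested one later. We study how hard it is to find the best such manipulation.

\paragraph{Related work on manipulating sequential allocation.}
Bouveret and Lang gave polynomial-time algorithms to decide whether the manipulator can secure a given bundle~\cite{BL11} and to manipulate optimally against one other agent~\cite{BL14}. Aziz et al.~\cite{ABLM} proved the general problem NP-hard. Xiao and Ling~\cite{XL} and, independently, Flammini and Gilbert~\cite{FG} solved it in polynomial time for every fixed number of agents.

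The closest work is~\cite{FG}. It considers the number $n$ of agents, the number $\mu$ of turns of the manipulator, and the maximum range $\rg$, which measures how far the rankings of the other agents disagree. Its results appear in Table~\ref{tab}. For $n$ and for $\mu$ they leave the problem anywhere between W[1] and XP, and for $\rg$ they give no lower bound.

The class XNLP was studied by Elberfeld et al.~\cite{EST} and Bodlaender et al.~\cite{BGNS}. Iwata and Yoshida~\cite{IY} and Lampis~\cite{Lam} showed that improving various dynamic programs is equivalent to improving the one for 3-SAT on path decompositions. Refutations of the Exponential Time Hypothesis have recently been announced (see~\cite{MIT}). Our theorems use neither that hypothesis nor its negation.

\paragraph{Our contribution.}
We determine the exact class of the problem for $n$ and for $\mu$, and the two answers differ. For $n$ the problem is XNLP-complete. For $\mu$ it is W[1]-complete. Membership in W[1] is the difficult part of the second result, since $\mu$ picks can change the choices of arbitrarily many other agents. We show that this chain of changes always has a certificate made of $\mu^{O(\mu)}$ entries of a precomputed table. We also give faster algorithms for $\rg$ and $n+\mu$, and characterize the optimal base for $\rg$. One construction yields the hardness results for both $n$ and $\rg$.

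\begin{table}[h]
\caption{\label{tab}\small Previous and new results for $m$ items. The completeness results and the characterization of the base concern utilities in unary. The running times hold for arbitrary utilities.}
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Parameter & Flammini and Gilbert & This paper & Theorem\\ \hline
$n$ & in XP, W[1]-hard & XNLP-complete & \ref{thm:xnlp}\\ \hline
$\mu$ & in XP, W[1]-hard & W[1]-complete & \ref{thm:w1}\\ \hline
$n+\mu$ & $O(m^3(\mu+1)^{2n})$ & $O\big(m^2\binom{n+\mu-1}{\mu}\big)$ & \ref{thm:nmu}\\ \hline
$\rg$ & $O(m^5\,16^{\rg})$ & $O(nm^3\,2^{\rg})$ & \ref{thm:rg}\\
 & & base 2 optimal iff pw-SETH & \ref{thm:base}\\ \hline
\end{tabular}
\end{table}

\section{Setting and Notations}

There are agents $a_1,\dots,a_n$, with $n\ge2$, a set $\I=\{i_1,\dots,i_m\}$ of items, and a picking sequence $\pi$ of length $m$. At turn $t$, agent $\pi(t)$ takes an available item. The \emph{manipulator} $a_1$ has $\mu\ge1$ turns and an additive utility function $u$. Every other agent $a$ has a strict ranking of $\I$ and always takes her best available item. We write $\rk_a(i)$ for the rank of $i$, $P_a(q)$ for the set of her $q$ best items, and $b(a,S)$ for her best item outside $S$. The maximum range is
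\[
\rg=\max_{i\in\I}\Big(\max_{a\ne a_1}\rk_a(i)-\min_{a\ne a_1}\rk_a(i)+1\Big).
\]
A \emph{run} is an execution of the protocol in which $a_1$ picks freely among the available items. She can induce any run by reporting a ranking that begins with her picks in order.

\begin{center}\fbox{\parbox{0.9\textwidth}{
\centerline{$\MSA$}
\emph{Input:} The items, the sequence $\pi$, the rankings of $a_2,\dots,a_n$, and the utilities $u$.\\
\emph{Find:} A run that maximizes the utility of the bundle of $a_1$.}}
\end{center}

\begin{example}[From~\cite{ABLM,FG}]\label{ex}
Let $\pi=(a_1,a_2,a_3,a_1)$, let $a_2$ rank $i_3,i_4,i_1,i_2$ and let $a_3$ rank $i_1,i_2,i_3,i_4$. Let $i_1,\dots,i_4$ have utilities $5,4,3,1$. Starting with $i_1$, the manipulator obtains $\{i_1,i_4\}$, of utility $6$. Starting with $i_3$, she obtains $\{i_3,i_2\}$, of utility $7$.
\end{example}

\emph{Unary $\MSA$} asks whether some run has utility at least $\theta$, where the utilities and $\theta$ are nonnegative integers written in unary. We allow ties and zeros. Replacing $u(i_j)$ by $(m+1)^2u(i_j)+j$ and $\theta$ by $(m+1)^2\theta$ makes the utilities positive and distinct, as in~\cite{FG}, and changes neither the answer nor the parameters. We write $N$ for the input length. Explicit running times count additions and comparisons of utilities as single operations.

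A problem with parameter $k$ is in XNLP if it can be decided nondeterministically in time $f(k)N^{O(1)}$ and space $f(k)\log N$ simultaneously, for a computable $f$. Completeness refers to parameterized reductions computable in space $O(f(k)+\log N)$. Every XNLP-hard problem is W[$t$]-hard for all $t$~\cite{BGNS}.

Lastly, as in~\cite[Lemma~4]{FG}, consider the process in which all turns of $a_1$ are skipped. Let $b_1,\dots,b_{m-\mu}$ be the items picked, in order, and put $B_t=\{b_1,\dots,b_t\}$.

\section{Positive Results on the $\MSA$ Problem}

We first give a sharper analysis of the dynamic program of Flammini and Gilbert. We then prove membership in W[1] by a different method.

\subsection{A Sharper Analysis of the Dynamic Program}

In a state $(k,S)$, the items of $S$ are gone, and $a_1$ has made $k$ further picks that are not yet identified.

\begin{fact}[{\cite[Section~3.1]{FG}}]\label{fact:dp}
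Generate an acyclic graph from $(0,\emptyset)$ as follows. A state $(k,S)$ with $k+|S|=m$ is final and has gain $u(\I\setminus S)$. Otherwise let $a=\pi(k+|S|+1)$. If $a=a_1$, there is an arc of gain $0$ to $(k+1,S)$. If $a\ne a_1$, put $b=b(a,S)$. There is an arc of gain $0$ to $(k,S\cup\{b\})$ and, if $k>0$, an arc of gain $u(b)$ to $(k-1,S\cup\{b\})$. The largest total gain of a path from $(0,\emptyset)$ to a final state is the optimal utility, and an optimal run can be read from such a path.
\end{fact}

If the states are stored in a trie, building and solving this graph takes $O(m)$ time per state. It remains to count the states.

\paragraph{The parameter $\rg$.}
Put $U(q)=\bigcup_{a\ne a_1}P_a(q)$. We describe $S$ from the viewpoint of the agent who has advanced furthest in her ranking.

\begin{lemma}\label{lem:window}
For every state $(k,S)$ there are $a\ne a_1$ and $q\in\{0,\dots,m\}$ with $P_a(q)\subseteq S\subseteq U(q)$. Moreover, $|U(q)\setminus P_a(q)|\le\rg-1$.
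\end{lemma}
\begin{proof}
Initially take $q=0$. Suppose that $(a,q)$ works for $S$ and that $b=b(a',S)$ is added. Put $q'=\rk_{a'}(b)$. If $q'\le q$, then $b\in U(q)$ and $(a,q)$ still works. Otherwise $P_{a'}(q')\subseteq S\cup\{b\}\subseteq U(q')$. For the second assertion, every item of $U(q)$ has rank at most $q+\rg-1$ for $a$.
\end{proof}

\begin{theorem}\label{thm:rg}
$\MSA$ can be solved in time $O(nm^3\,2^{\rg})$.
\end{theorem}
\begin{proof}
A state is determined by $k$, $a$, $q$ and a subset of $U(q)\setminus P_a(q)$. So there are $O(nm^2\,2^{\rg})$ states.
\end{proof}

\paragraph{The parameter $n+\mu$.}
At any time the non-manipulators are ahead of the process without $a_1$ by at most $\mu$ items in total.

\begin{theorem}\label{thm:nmu}
$\MSA$ can be solved in time $O\big(m^2\binom{n+\mu-1}{\mu}\big)$, and hence in time $O(m^2\,2^{n+\mu})$.
\end{theorem}
\begin{proof}
We count the states with $k+|S|=t$. Let $j$ be the number of turns of non-manipulators among the first $t$ turns. Then $B_j\subseteq S$, by induction along a path: when an arc completes turn $j+1$ of the non-manipulators, with picker $a$, the item $b_{j+1}=b(a,B_j)$ is already in $S$ or equals $b(a,S)$. Also $|S\setminus B_j|\le t-j\le\mu$.

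The set $S$ is a union of prefixes of the rankings, since adding $b(a,S)$ amounts to adding the prefix that ends with it. For $a=a_2,\dots,a_n$ in turn, take the longest prefix of $a$ contained in $S$. Let $x_a$ count its items that lie neither in $B_j$ nor in an earlier such prefix. Then $\sum_a x_a=|S\setminus B_j|\le\mu$. We recover $S$ by starting from $B_j$ and letting each $a$ in turn add her $x_a$ best missing items. There are $\binom{n+\mu-1}{\mu}$ vectors $(x_a)$ and $m+1$ values of $t$.
\end{proof}

\paragraph{Memory.}
The next lemma supplies the upper bounds that are matched in Section~\ref{sec:hard}.

\begin{lemma}\label{lem:space}
Unary $\MSA$ can be decided in nondeterministic polynomial time with
(i) $O(n\log N)$ bits of memory, or
(ii) a binary tape of $\rg$ cells and $O(\log N)$ further bits.
\end{lemma}
\begin{proof}
Guess a path in the graph of Fact~\ref{fact:dp}, which has at most $2m$ arcs. Keep $k$, $|S|$ and the total gain in $O(\log N)$ bits. It suffices to maintain a representation of $S$ that supports membership tests.

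For (i), store for each $a\ne a_1$ the rank of the last item added as $b(a,S)$. The set $S$ is the union of the corresponding prefixes.

For (ii), store the pair $(a,q)$ from the proof of Lemma~\ref{lem:window}. On the tape, store one membership bit for each item of $U(q)\setminus P_a(q)$, in the order of the item indices. When the pair changes to $(a',q')$, first delete the bits of the items that leave this set. Then insert bits for the items that enter it; such an item is in $S$ exactly when it is in $P_a(q)$. Each deletion or insertion is a shift along the tape, and all positions can be computed from the input in logarithmic space.
\end{proof}

\subsection{Membership in W[1] for the Parameter $\mu$}

\paragraph{Runs as moving tokens.}
All intervals below have integer endpoints. A \emph{token system} $F$ on $[\alpha,\beta]\subseteq[0,m]$ consists of sets $V_\alpha,\dots,V_\beta$ of size at most $m$ and maps $f_t:2^{V_{t-1}}\to2^{V_t}$, for $\alpha<t\le\beta$, such that
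\[
|f_t(X)|=|X|\qquad\text{and}\qquad X\subseteq Y\ \Rightarrow\ f_t(X)\subseteq f_t(Y).
\]
Put $F_{s,t}=f_t\circ\dots\circ f_{s+1}$, and write $F_{s,t}(x)$ for the only element of $F_{s,t}(\{x\})$. A \emph{trajectory} on $[s,t]$ is a sequence $X_\tau=F_{s,\tau}(X_s)$, $s\le\tau\le t$. It has $|X_s|$ tokens. Comparator circuits have the same two properties, and their relation to greedy matching is well known~\cite{MS,CFL}.

An instance of $\MSA$ defines maps on $[0,m-\mu]$ with $V_t=\I$. If $a$ has the $t$-th turn of the non-manipulators, let
\begin{equation}\label{eq:step}
f_t(X)=\begin{cases}
(X\setminus\{b_t\})\cup\{b(a,B_t\cup X)\}&\text{if $b_t\in X$ and $B_t\cup X\ne\I$},\\
X&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:token}
These maps form a token system. In any run, after $t$ turns of non-manipulators, the picked items form a disjoint union $B_t\cup X$. A pick of $a_1$ adds one item to $X$, and the $t$-th turn of the non-manipulators replaces $X$ by $f_t(X)$.
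\end{lemma}
\begin{proof}
The maps preserve cardinality. Let $X\subseteq Y$, and note that $Y\setminus\{b_t\}\subseteq f_t(Y)$. This gives $f_t(X)\subseteq f_t(Y)$ if $b_t\notin X$. If $B_t\cup X=\I$, both sets are fixed. In the remaining case $b(a,B_t\cup X)$ belongs to $Y\setminus\{b_t\}$ or equals $b(a,B_t\cup Y)$, so again $f_t(X)\subseteq f_t(Y)$.

If the picked items are $B_{t-1}\cup X$, then $a$ takes $b_t$ when $b_t\notin X$, and takes $b(a,B_t\cup X)$ otherwise. The second assertion follows by induction.
\end{proof}

In Example~\ref{ex} we have $b_1=i_3$ and $b_2=i_1$. A token placed on $i_3$ moves to $i_4$, whereas a token placed on $i_1$ moves to $i_2$.

\paragraph{Trajectories have short certificates.}
Fix $k\ge1$. A \emph{shortcut} is a triple $(s,t,C)$ with $s<t$, $C\subseteq V_s$ and $1\le|C|\le k$. Given a trajectory, a family $\Lib$ of shortcuts \emph{covers} $[s,t]$ if every $y\in X_t$ lies in $F_{s,t}(C)$ for some $(s,t,C)\in\Lib$ with $C\subseteq X_s$. The family of all shortcuts covers everything for $k$ tokens, but it is too large. In the following lemma the exponent of $m$ does not depend on $k$.

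\begin{lemma}\label{lem:short}
Every token system has a family $\Lib$ of at most $(16k)^k(m+1)^9$ shortcuts with the following property. The interval of any trajectory with at most $k$ tokens can be cut into at most $(5k^3)^k$ pieces, each of which has length one or is covered by $\Lib$. If the maps can be evaluated in time $m^{O(1)}$, then $\Lib$ can be computed in time $k^{O(k)}m^{O(1)}$.
\end{lemma}
\begin{proof}
\emph{Idea of the proof.} Fixing the path of one token leaves a system with one token fewer. Doing so for each path separately would cost a factor of about $m$ per token. Instead we occupy many disjoint paths at once, which costs a factor of $m^{O(1/k)}$ per token.

\medskip
\emph{Aligned intervals.} Let $d=\lceil(m+1)^{2/k}\rceil\ge2$, so that $(m+1)^2\le d^k\le2^k(m+1)^2$. As in multilevel range searching~\cite{BM}, call $[id^h,i'd^h]$ \emph{aligned} if $0\le h<k$ and $0<i'-i\le d$. An interval of length one lies in at most $kd^2$ aligned intervals.

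Every $[s,t]\subseteq[0,m]$ can be cut into at most $2k$ aligned intervals. Indeed, let $h<k$ be largest such that $[s,t]$ contains a multiple of $d^h$. For each $j\le h$, cut at the first and the last multiple of $d^j$ in $[s,t]$. The outer pieces are aligned. So is the middle one, since its length is at most $d^{h+1}$. Here and below, pieces of length zero are discarded.

\medskip
\emph{Levels and classes.} We use a coarse form of heavy-path decomposition~\cite{ST}. For $v\in V_t$, let $\omega_t(v)$ be the number of pairs $(s,x)$ with $\alpha\le s\le t$, $x\in V_s$ and $F_{s,t}(x)=v$. Then $1\le\omega_t(v)<d^k$, and for $s\le t$,
\begin{equation}\label{eq:weight}
\omega_t(v)\ \ge\sum_{x:\,F_{s,t}(x)=v}\omega_s(x).
\end{equation}
The \emph{level} of $v$ at time $t$ is $\lfloor\log_d\omega_t(v)\rfloor\in\{0,\dots,k-1\}$. It never decreases along a trajectory with one token.

Let $[s,t]\subseteq[\alpha,\beta]$ be aligned. Call $x\in V_s$ \emph{steady} on $[s,t]$ if $v=F_{s,t}(x)$ has the same level as $x$. In that case $\omega_s(x)>\omega_t(v)/d$, so by~\eqref{eq:weight} fewer than $d$ steady elements have the same image. We can therefore partition the steady elements into at most $d$ \emph{classes}, on each of which $x\mapsto F_{s,t}(x)$ is injective.

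\medskip
\emph{Occupying a class.} Let $Q$ be a class of $[s,t]$ and put $Q_\tau=F_{s,\tau}(Q)$. The elements $F_{s,\tau}(x)$, $x\in Q$, are distinct and lie in $Q_\tau$, so they make up $Q_\tau$. Hence, for $s\le\tau\le\tau'\le t$, the map $x\mapsto F_{\tau,\tau'}(x)$ is a bijection from $Q_\tau$ to $Q_{\tau'}$, and $F_{\tau,\tau'}$ acts elementwise on subsets of $Q_\tau$. Define a token system $F^Q$ on $[s,t]$, with ground sets $V_\tau\setminus Q_\tau$, by
\[
F^Q_{\tau,\tau'}(Y)=F_{\tau,\tau'}(Y\cup Q_\tau)\setminus Q_{\tau'}.
\]
Since $F_{\tau,\tau'}(Y\cup Q_\tau)\supseteq Q_{\tau'}$, these monotone maps preserve cardinality and compose correctly.

Every $Z\subseteq V_\tau$ satisfies $|F_{\tau,\tau'}(Z)\cap Q_{\tau'}|\ge|Z\cap Q_\tau|$. Call $Z$ \emph{tight} on $[\tau,\tau']$ if equality holds. For a tight set,
\begin{equation}\label{eq:tight}
F_{\tau,\tau'}(Z)\cap Q_{\tau'}=F_{\tau,\tau'}(Z\cap Q_\tau),\qquad
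F_{\tau,\tau'}(Z)\setminus Q_{\tau'}=F^Q_{\tau,\tau'}(Z\setminus Q_\tau).
\end{equation}
In each equation, monotonicity gives one inclusion and the two sides have the same size.

Given a shortcut $(\tau,\tau',C)$ of $F^Q$, define $\widehat C$ as follows. Start with $Z=C$. While some $x\in Q_\tau\setminus Z$ has $F_{\tau,\tau'}(x)\in F_{\tau,\tau'}(Z)$, add one such $x$ to $Z$. The final set $\widehat C$ has two properties:
\begin{enumerate}
\item[(a)] $F^Q_{\tau,\tau'}(C)\subseteq F_{\tau,\tau'}(\widehat C)$;
\item[(b)] every set $X\supseteq C$ that is tight on $[\tau,\tau']$ contains $\widehat C$.
\end{enumerate}
Property (a) follows from~\eqref{eq:tight}, because $\widehat C$ is tight and $\widehat C\setminus Q_\tau=C$. For (b), suppose that $Z\subseteq X$ and that $x$ is added. Then $F_{\tau,\tau'}(x)$ lies in $F_{\tau,\tau'}(X)\cap Q_{\tau'}=F_{\tau,\tau'}(X\cap Q_\tau)$, so $x\in X$ by injectivity.

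\medskip
\emph{The family.} We define $\Lib_j(F)$ for all token systems $F$, keeping $k$ and $d$ fixed. Let $\Lib_0(F)=\emptyset$. For $j\ge1$, the family $\Lib_j(F)$ contains
\begin{itemize}
\item all shortcuts with $|C|=1$;
\item for each aligned interval in $[\alpha,\beta]$, each of its classes $Q$, and each $(\tau,\tau',C)\in\Lib_{j-1}(F^Q)$ with $|\widehat C|\le k$, the shortcut $(\tau,\tau',\widehat C)$.
\end{itemize}
We take $\Lib=\Lib_k(F)$. Put $\ell=\beta-\alpha$. There are at most $\ell^2m$ shortcuts of the first kind. The lengths of the systems $F^Q$ sum to at most $kd^3\ell$, so their squares sum to at most $kd^3\ell^2$. By induction,
\[
|\Lib_j(F)|\le\ell^2m\,(1+kd^3)^j .
\]
The size bound follows from $(1+kd^3)^k\le(16k)^k(m+1)^6$. The systems at depth $j$ of the recursion have total length at most $m(kd^3)^j$, which also bounds their number. Evaluating a map of $F^Q$ takes one evaluation of a map of $F$. This gives the running time.

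\medskip
\emph{Cutting a trajectory.} We show by induction on $j\le k$ that, with at most $j$ tokens and the family $\Lib_j(F)$, at most $g_j=(5k^3)^j$ pieces suffice. A trajectory without tokens is covered vacuously.

Otherwise choose an element of the initial set and follow its trajectory with one token. By monotonicity, this token lies in $X_\tau$ at every time $\tau$. Its level increases in at most $k-1$ steps, which we make pieces of length one. We cut the remaining intervals, of which there are at most $k$, into at most $2k^2$ aligned intervals.

On each aligned interval the token is steady, so it starts in a class $Q$. There $|X_\tau\cap Q_\tau|$ is nondecreasing and lies between $1$ and $k$. It increases in at most $k-1$ steps, which we again make pieces of length one. At most $k$ intervals remain on which it is constant. On each of them, $X_\tau$ is tight on every subinterval $[\tau,\tau']$. By~\eqref{eq:tight}, $Y_\tau=X_\tau\setminus Q_\tau$ is then a trajectory of $F^Q$ with at most $j-1$ tokens. We cut it into at most $g_{j-1}$ pieces by induction.

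Let $[\tau,\tau']$ be one of these pieces that is covered by $\Lib_{j-1}(F^Q)$, and let $y\in X_{\tau'}$. If $y\in Q_{\tau'}$, then by~\eqref{eq:tight} it is the image of a single element of $X_\tau$. Otherwise $y\in F^Q_{\tau,\tau'}(C)$ for some $(\tau,\tau',C)\in\Lib_{j-1}(F^Q)$ with $C\subseteq Y_\tau$. By (b), $\widehat C\subseteq X_\tau$, so $|\widehat C|\le k$. By (a), $y\in F_{\tau,\tau'}(\widehat C)$. Thus $\Lib_j(F)$ covers the piece. The total number of pieces is at most $k+2k^2(k+kg_{j-1})\le g_j$.
\end{proof}

We combine the lemma with two known results.

\begin{fact}[\cite{FlG}]\label{fact:fo}
Deciding whether a finite relational structure satisfies an existential first-order sentence is in W[1], with the length of the sentence as parameter.
\end{fact}

\begin{fact}[{\cite[proof of Theorem~5]{FG}}]\label{fact:w1}
Unary $\MSA$ is W[1]-hard for the parameter $\mu$, even with utilities in $\{1,2,3,4\}$.
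\end{fact}

\begin{theorem}\label{thm:w1}
Unary $\MSA$ is W[1]-complete for the parameter $\mu$.
\end{theorem}
\begin{proof}
By Fact~\ref{fact:w1}, it remains to prove membership. Put $k=\mu$ and compute $\Lib$ for the system~\eqref{eq:step}. Let $t_j$ be the number of turns of non-manipulators before the $j$-th turn of $a_1$, and let $t_0=0$. By Lemma~\ref{lem:token}, she can pick $y_1,\dots,y_k$ in this order exactly when the sets
\[
X^0=\emptyset,\qquad Y^j=F_{t_{j-1},t_j}(X^{j-1}),\qquad X^j=Y^j\cup\{y_j\}
\]
satisfy $y_j\notin B_{t_j}\cup Y^j$ for all $j$.

Build a structure whose elements are the items, the members of $\Lib$, and the integers from $0$ to $\max(m,u(\I))$. Its relations, all of arity at most three, record:
\begin{itemize}
\item for each $(s,t,C)\in\Lib$, the times $s$ and $t$, the $j$-th element of $C$ for each $j\le k$ (with repetitions if $|C|<k$), and membership in $F_{s,t}(C)$;
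\item for each $t$, the number $t-1$, the item $b_t$, and for each $j\le k$ the $j$-th best item outside $B_t$ of the agent who picks at that turn;
\item the numbers $t_j$, the sets $B_{t_j}$, the triples $(y,z,z+u(y))$, the number $0$, and the set of integers that are at least $\theta$.
\end{itemize}
This takes time $k^{O(k)}N^{O(1)}$.

The sentence guesses the items $y_j$ and the partial sums of their utilities. For each $j$, it guesses a division of $[t_{j-1},t_j]$ into at most $(5k^3)^k$ pieces, with a list of $j-1$ distinct items at each cut point. The first list must be $X^{j-1}$ and the last one is taken as $Y^j$. For a piece $[s,t]$ with lists $X$ and $Y$ at its ends, the sentence requires one of the following.
\begin{itemize}
\item We have $t=s+1$ and $Y=f_t(X)$. This can be checked because $b(a,B_t\cup X)$ is among the $k$ best items of $a$ outside $B_t$.
\item For each $y\in Y$ there is $(s,t,C)\in\Lib$ with $C\subseteq X$ and $y\in F_{s,t}(C)$. Then $Y\subseteq F_{s,t}(X)$, and equality holds because $|Y|=|X|$.
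\end{itemize}
Finally it checks that $y_j\notin B_{t_j}\cup Y^j$ for all $j$ and that the total utility is at least $\theta$. The sentence is existential and depends only on $k$. If it holds, it describes a run of utility at least $\theta$. The converse follows from Lemma~\ref{lem:short}. Fact~\ref{fact:fo} completes the proof.
\end{proof}

\textit{Remark.} With utilities in binary, the proof gives a randomized parameterized reduction to a problem in W[1], by standard devices~\cite{VW,ALW}. Assume $\theta\ge1$ and put $s_h=\lfloor-\theta/2^h\rfloor+\sum_j\lfloor u(y_j)/2^h\rfloor$. We have $s_h\le s_0/2^h$, $s_h\le2s_{h+1}+k+1$ and $s_N=-1$. So $s_0\ge0$ exactly when $s_h=e$ for some $h<N$ and $e\in\{0,\dots,k-1\}$. The sentence guesses $h$ and $e$ and checks this equation modulo $k+1$ primes, drawn independently from the first $N^3$ primes. There are at most $N^{k+2}$ false equations, and each holds modulo $O(N)$ primes. The error probability is therefore $O(1/N)$.

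\section{Hardness Results on the $\MSA$ Problem}\label{sec:hard}

We now show that a run can simulate a long nondeterministic computation, using few agents and rankings that are close to one another.

A \emph{counter program} has $\nu$ counters with values in $\{0,\dots,c\}$, an initial vector of sum $\sigma\ge1$, and $L$ steps. A step consists of a nonempty set $J$ of counters and $E\ge1$ \emph{rows} $(x^e,y^e)$, $0\le e<E$, where $x^e,y^e\in\{0,\dots,c\}^J$. To execute it, one chooses a row for which the counters in $J$ equal $x^e$, and overwrites them with $y^e$. The program is \emph{feasible} if all its steps can be executed in order.

The program is \emph{balanced} if, in each step, all vectors $x^e$ and $y^e$ have the same sum, and the counters in $J$ have this sum after every execution of the earlier steps. Let $\Gamma$ be the maximum of $6E(2c|J|+1)$ over the steps.

\begin{lemma}\label{lem:sim}
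From a balanced counter program, with $c$ in unary, one can compute in logarithmic space an instance of unary $\MSA$ that is positive exactly when the program is feasible, and that satisfies
\[
n\le12\nu+10\qquad\text{and}\qquad\rg\le c\nu+3\Gamma .
\]
\end{lemma}
\begin{proof}
\emph{Idea of the proof.} A counter is stored as the number of missing items in a list. The manipulator chooses a row by splitting her picks between two lists. The other agents pass the missing items on, and leave her some valuable items only if the row applies.

\medskip
\emph{Set of items.} We arrange the items in a \emph{reference order}:
\[
\text{layer }0,\quad\text{gadget }1,\quad\text{layer }1,\quad\dots,\quad\text{gadget }L,\quad\text{layer }L .
\]
Layer $p$ consists of consecutive lists $C^p_1,\dots,C^p_\nu$ of $c$ items each. Let $\Phi_p$ be the set of items before layer $p$. For step $p$, whose index we omit, put
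\[
\lambda=2c|J|+1,\qquad z_e=e\lambda+c|J|,\qquad K=z_{E-1}.
\]
Gadget $p$ has four lists $G,\bar G,H,\bar H$ of $K$ items each. It also has $2|J|+1$ lists called \emph{targets}: a list $T_0$ of $E$ items and, for each $i\in J$, a list $T_i^-$ of $Ec+1$ items and a list $T_i^+$ of $Ec$ items. Its size is $4K+E\lambda+|J|\le\Gamma$. The last items of $T_0$ and of the lists $T_i^-$ are the $|J|+1$ \emph{sentinels}. Let $D_p$ consist of $G$, $\bar G$ and the sentinels.

Each item of $H$ and $\bar H$ is labelled with a target.
\begin{itemize}
\item Among the first $z_0$ items of $H$, exactly $c-x^0_i$ have label $T_i^-$ and $y^0_i$ have label $T_i^+$, for each $i\in J$. Segments $e=1,\dots,E-1$ of length $\lambda$ follow. Segment $e$ begins with an item labelled $T_0$. It then has $c-x^e_i+x^{e-1}_i$ items labelled $T_i^-$ and $c+y^e_i-y^{e-1}_i$ items labelled $T_i^+$, for each $i\in J$. These numbers are nonnegative, and they have the right sums because the program is balanced.
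\item The list $\bar H$ begins with $E-1$ segments of length $\lambda$. Each has one item labelled $T_0$, followed by $c$ items for every other target. The last $c|J|$ items of $\bar H$ are labelled $T_0$.
\end{itemize}
For $0\le z\le K$, count the labels among the first $z$ items of $H$ and the first $K-z$ items of $\bar H$. If $z=z_e$, then
\begin{equation}\label{eq:labels}
T_0,\ T_i^-,\ T_i^+\quad\text{occur}\quad E-1,\quad Ec-x_i^e,\quad(E-1)c+y_i^e\quad\text{times, respectively.}
\end{equation}
If $z$ is none of the $z_e$, then $T_0$ occurs at least $E$ times. Indeed, for each $e$ we count item $z_e+1$ of $H$ if $z>z_e$, and item $K-z_e+1$ of $\bar H$ if $z<z_e$. These items are distinct and labelled $T_0$.

\medskip
\emph{Picking sequence.} In round $0$, agent $a_2$ has $\sigma$ turns. If $v$ is the initial vector, she ranks the first $v_i$ items of every $C_i^0$ first, and then all other items in reference order.

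The \emph{window} of round $p\ge1$ consists of layer $p-1$, gadget $p$ and layer $p$. A \emph{move} $A\to Z$ is a block of $|A|$ turns of one agent. Within the window she ranks $A$ first, then the list $Z$ in order, and then the rest in reference order. Let $R_i$ be the last $c$ items of $T_i^+$ if $i\in J$, and let $R_i=C_i^{p-1}$ otherwise. Put
\[
A_i=\Phi_p\setminus(R_{i+1}\cup\dots\cup R_\nu)\qquad(0\le i\le\nu).
\]
Round $p$ has six parts.
\begin{enumerate}
\item Agent $a_1$ has $K$ turns.
\item The moves $G\to H$ and $\bar G\to\bar H$ are made.
\item For each target $T$, beginning with $T_0$, two moves to $T$ are made: one from the items of $H$ labelled $T$, and one from the items of $\bar H$ labelled $T$.
\item For each $i\in J$, the move $C_i^{p-1}\to T_i^-$ is made.
\item Agent $a_1$ has $|J|+1$ turns.
\item For $i=1,\dots,\nu$, one agent has a block of $c$ turns, called \emph{copy $i$}. Within the window she ranks the items of $A_i$ first, then $C_i^p$, and then the rest, each group in reference order.
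\end{enumerate}
Round $p$ has $5K+c|J|+|J|+1+c\nu$ turns. Since $K+c|J|+1=E\lambda$, this equals $|\Phi_p\setminus\Phi_{p-1}|$. Hence
\begin{equation}\label{eq:turns}
\text{rounds }0,\dots,p\text{ contain exactly }|\Phi_p|+\sigma\text{ turns.}
\end{equation}
After round $L$, agent $a_2$ has the last $c\nu-\sigma$ turns.

\medskip
\emph{Set of agents.} A round has at most $6\nu+4$ moves and copies. We use one team of $6\nu+4$ agents for the odd rounds and another for the even rounds. Each agent has at most one task per round. Her ranking is the reference order, rearranged inside the window of each of her tasks as prescribed above. This is well defined because windows of the same parity are disjoint. In particular, an agent with a task in round $p$ ranks all of $\Phi_{p-1}$ before the window and all other items after it. Together with $a_1$ and $a_2$, there are $12\nu+10$ agents.

Each rearrangement takes at most $2\Gamma$ items from the $c\nu+\Gamma$ positions after some point of the reference order, and places them directly after that point. For a move, the point is the end of $\Phi_{p-1}$. For copy $i$, it is the end of $C_i^{p-1}$, and the displaced items come from the gadget, the lists $C_j^{p-1}$ with $j\in J$, and $C_i^p$. So an item advances by less than $c\nu+\Gamma$ positions or falls back by at most $2\Gamma$. Agent $a_2$ rearranges only layer $0$, whose items have rank at most $c\nu+2\Gamma$ for all non-manipulators. Thus $\rg\le c\nu+3\Gamma$.

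\medskip
\emph{Utility values of $a_1$.} The items of $D_p$ have utility $L+1-p$ and all other items have utility $0$. Put $D_{\le p}=D_1\cup\dots\cup D_p$, so that a bundle $S$ has utility $\sum_{p=1}^L|S\cap D_{\le p}|$. Let $\kappa_p$ be the number of turns of $a_1$ in rounds $1,\dots,p$, and let $\theta=\sum_{p=1}^L\kappa_p$. All sizes, labels and ranks are given by sums of polynomially bounded numbers, so the instance can be written in logarithmic space.

\medskip
\emph{Correctness.} Say that round $p$ \emph{ends with} the vector $v$ if the items picked so far are exactly $\Phi_p$ and the first $v_i$ items of each $C_i^p$. Round $0$ ends with the initial vector.

\begin{claim}\label{cl:round}
Suppose that round $p-1$ ends with a vector $v$ obtained by executing the first $p-1$ steps. If $a_1$ makes all her picks of round $p$ in $D_p$, then round $p$ ends with a vector obtained from $v$ by executing step $p$. Every such vector can be reached in this way.
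\end{claim}

The items of $\Phi_{p-1}$ are gone. So if $h$ items of $A$ are missing, a move $A\to Z$ takes the rest of $A$ and then the first $h$ available items of $Z$. If fewer than $h$ are available, it exhausts $Z$.

Suppose that $a_1$ picks only in $D_p$. Part 2 empties $G$ and $\bar G$. In part 5 she must therefore take all the sentinels, so no sentinel is picked earlier. Hence in part 1 she takes $z$ items of $G$ and $K-z$ items of $\bar G$, for some $z$. Part 2 then removes the first $z$ items of $H$ and the first $K-z$ items of $\bar H$. If $z$ were none of the $z_e$, the first two moves of part 3 would exhaust $T_0$, including its sentinel. So $z=z_e$ for some $e$, and part 3 removes from the targets the prefixes whose lengths are given by~\eqref{eq:labels}.

Part 4 asks for $v_i$ more items of $T_i^-$. All sentinels survive exactly when $v_i\le x_i^e$ for all $i\in J$. As the program is balanced, this means that $v$ equals $x^e$ on $J$. Let $v'$ be the result of executing row $e$. After part 5, the picked items are exactly $A_0$ and $v'_i$ items of each $R_i$. Copy $i$ then takes the rest of $R_i$ and the first $v_i'$ items of $C_i^p$, so the round ends with $v'$. Conversely, if row $e$ applies, the same computation shows that the choice $z=z_e$ leaves all sentinels for part 5. This proves Claim~\ref{cl:round}.

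\begin{claim}\label{cl:bound}
In every run, the final bundle of $a_1$ contains at most $\kappa_p$ items of $D_{\le p}$. Equality holds only if all her picks in rounds $1,\dots,p$ are in $D_{\le p}$.
\end{claim}

Since $D_{\le p}\subseteq\Phi_p$, this is clear if all of $\Phi_p$ is gone at the end of round $p$. Suppose that it is not. We check that no non-manipulator has picked outside $\Phi_p$ by then.
\begin{itemize}
\item An agent picking in a round $p'<p$ ranks $\Phi_{p'}$ and layer $p'$ before all other items. These are $|\Phi_{p'}|+c\nu$ items of $\Phi_p$. By~\eqref{eq:turns} and $\sigma\le c\nu$, one of them is available at her turn.
\item An agent making a move in round $p$ ranks all of $\Phi_p$ first.
\item If copy $i$ picked outside $\Phi_p$, then $A_i$ would be gone. Since $|A_j\setminus A_{j-1}|=c$, each later copy $j$ would empty $A_j$. Then $A_\nu=\Phi_p$ would be gone.
\end{itemize}
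By~\eqref{eq:turns}, the non-manipulators thus hold $|\Phi_p|+\sigma-\kappa_p$ items of $\Phi_p$. This leaves at most $\kappa_p-\sigma<\kappa_p$ of them to $a_1$, which proves Claim~\ref{cl:bound}.

\medskip
If the program is feasible, Claim~\ref{cl:round} gives a run of utility $\theta$. Conversely, a run of utility at least $\theta$ has equality in Claim~\ref{cl:bound} for every $p$. Assume inductively that round $p-1$ ends with a vector obtained by executing $p-1$ steps. Then $D_{\le p-1}$ is gone, so all picks of $a_1$ in round $p$ are in $D_p$, and Claim~\ref{cl:round} extends the execution by one step. Hence the program is feasible.
\end{proof}

\paragraph{From constraints to counter programs.}
Consider a constraint satisfaction problem (CSP) with values in $\{0,\dots,M-1\}$ and constraints on at most three variables. A \emph{path decomposition of width $w$} is a sequence of sets of at most $w+1$ variables, called bags. Each variable occurs in a nonempty interval of bags, and the variables of each constraint lie together in some bag.

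We solve the CSP nondeterministically with $w+1$ registers, initially zero, by scanning the bags. When a variable first appears, it receives a register used by no other variable of the bag, and one step overwrites that register with any value of its domain. For each constraint contained in the bag, one step leaves the registers unchanged and has rows only for the satisfying values. These steps can all be executed exactly when the CSP is satisfiable. If a step has no row, we output a fixed negative instance.

Now partition the registers into groups, and encode the content of each group injectively by counters with a fixed positive sum. Replace each step by the corresponding step on the counters of the groups it touches. The result is a balanced counter program. The two theorems below use two different encodings.

\begin{fact}[\cite{BGNS}]\label{fact:csp}
CSP with explicitly listed domains and constraints on two variables, given with a path decomposition, is XNLP-complete for the width as parameter.
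\end{fact}

\begin{theorem}\label{thm:xnlp}
Unary $\MSA$ is XNLP-complete for the parameter $n$. In particular, it is W[$t$]-hard for every $t$.
\end{theorem}
\begin{proof}
Membership is Lemma~\ref{lem:space}(i). For hardness, we reduce from the problem of Fact~\ref{fact:csp}. Encode a register of value $v$ by the two counters $(v,M-v)$. This gives a balanced program with $c=M$, $\nu=2(w+1)$ and at most $M^2$ rows per step. It can be written in space $O(w\log w+\log N)$, because the registers of the current variables can be stored by position in the bag. Lemma~\ref{lem:sim} gives an equivalent instance with $n\le24w+34$.
\end{proof}

\textit{Remark.} Under a conjecture of Pilipczuk and Wrochna~\cite{PW}, no XNLP-hard problem has an XP algorithm that uses space $f(k)N^{O(1)}$; see~\cite{BGNS}. So, under that conjecture, the algorithms of~\cite{FG,XL} for a fixed number of agents cannot be made to run in polynomial space while remaining XP.

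\medskip
We turn to the range. Let $\gamma_{\mathrm{pw}}$ be the infimum of all $\gamma>1$ such that 3-SAT, given with a path decomposition of width $w$, can be decided in time $\gamma^wN^{O(1)}$. The Primal Pathwidth SETH (pw-SETH) of Lampis~\cite{Lam} states that $\gamma_{\mathrm{pw}}=2$. Let $\gamma_{\mathrm{rg}}$ be the infimum of all $\gamma>1$ such that unary $\MSA$ can be decided in time $\gamma^{\rg}N^{O(1)}$.

\begin{fact}[\cite{IY}]\label{fact:iy}
Fix a nondeterministic polynomial-time machine that uses a binary tape of $s$ cells and $O(\log N)$ further bits. Given $s$ and an input, one can compute in polynomial time a 3-CNF formula, with a path decomposition of width $s+O(\log N)$, that is satisfiable exactly when the machine accepts.
\end{fact}

\begin{theorem}\label{thm:base}
We have $\gamma_{\mathrm{rg}}=\gamma_{\mathrm{pw}}$. In particular, unary $\MSA$ can be decided in time $(2-\varepsilon)^{\rg}N^{O(1)}$ for some $\varepsilon>0$ if and only if the pw-SETH is false.
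\end{theorem}
\begin{proof}
Lemma~\ref{lem:space}(ii) and Fact~\ref{fact:iy} reduce unary $\MSA$ to 3-SAT with width $\rg+O(\log N)$. Hence $\gamma_{\mathrm{rg}}\le\gamma_{\mathrm{pw}}$.

For the converse we group the variables, in the manner of Lokshtanov et al.~\cite{LMS}. Fix $h\ge2$ and put $g=\big\lfloor\log_2\binom{h}{\lfloor h/2\rfloor}\big\rfloor$. Given a 3-CNF formula with a path decomposition of width $w$, partition the $w+1$ Boolean registers into $\lceil(w+1)/g\rceil$ groups of size at most $g$. Encode each group by $h$ counters in $\{0,1\}$ with sum $\lfloor h/2\rfloor$. Then $c=1$ and $\nu=h\lceil(w+1)/g\rceil$. A step touches at most three groups, so $|J|\le3h$ and $E\le2^{6g}$. Thus $\Gamma$ is bounded by a function of $h$, and Lemma~\ref{lem:sim} gives, in polynomial time, an equivalent instance with
\[
\rg\le\frac hg\,w+O_h(1).
\]
It follows that $\gamma_{\mathrm{pw}}\le\gamma_{\mathrm{rg}}^{\,h/g}$. Since $\binom{h}{\lfloor h/2\rfloor}\ge2^h/(h+1)$, the ratio $h/g$ tends to $1$ as $h$ grows. Hence $\gamma_{\mathrm{pw}}\le\gamma_{\mathrm{rg}}$.
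\end{proof}

Theorem~\ref{thm:rg} holds for arbitrary utilities. Under the pw-SETH, its base is therefore optimal for the unrestricted problem too.

\section{Conclusion and Future Work}

Manipulating sequential allocation is XNLP-complete for the number of agents and W[1]-complete for the number of turns of the manipulator. For the maximum range it can be solved with base $2$, and its optimal base is that of 3-SAT on path decompositions.

Two questions remain. First, the membership results and the inequality $\gamma_{\mathrm{rg}}\le\gamma_{\mathrm{pw}}$ use utilities in unary. With utilities in binary, the algorithms and hardness results still hold, but we obtain membership in W[1] only under randomized reductions, and we do not obtain membership in XNLP. Second, we have no matching lower bound for Theorem~\ref{thm:nmu}, and we do not know whether time $2^{o(n+\mu)}N^{O(1)}$ is possible. Beyond this problem, Lemma~\ref{lem:short} applies to any sequence of monotone maps that preserve cardinality, so it may help to classify other problems in which a few changes propagate through a greedy procedure.

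\end{document}
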